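\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Optimal anisotropic multiphase composites of nonlinear conductors. Plane problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least energy of a plane composite under two orthogonal loadings. The number of isotropic materials, their volume fractions and the ratio of the loadings are arbitrary. The materials may be nonlinear: the energy of each is any nondecreasing superlinear function of the total field intensity, convex or not, and one material may be an ideal conductor. The bound is the value of a linear program, obtained by replacing the translation parameter with a function of one variable. It holds for all microstructures, and orthogonal laminates approach it for all values of the parameters. We also prove that the quasiconvex and rank-one convex envelopes coincide for functions of the norm of a $2\times2$ matrix. The same bound is exact for elastic materials with a common Poisson ratio. It is computed explicitly for a power-law material mixed with an ideal conductor.
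\end{abstract}

\section{Introduction}

\paragraph{The problem}
Cherkaev and Zhang (2011) minimized the sum of the energies of two orthogonal loadings over plane mixtures of two linear conductors and an ideal one. Their lower bound is attained in the regions of parameters that they call A, B, C and D1. Its exactness was left undecided in region D2, and it is not exact in region E.

Here we obtain a bound that is exact for all parameters, for any number of materials, and for nonlinear constitutive laws. An ideal conductor is allowed but not required. The conductivity of a material may depend on the sum of the squares of the two fields. This is the case, for example, when the loadings are the two components of a rotating field and the material responds to the time-averaged intensity.

\paragraph{Bounds}
For two linear materials the problem was solved by Hashin and Shtrikman (1962), Lurie and Cherkaev (1984), Tartar (1985), and Kohn and Strang (1986). Milton and Kohn (1988) gave the multiphase translation bound. Nesi (1995) and Cherkaev (2009) strengthened it by pointwise constraints on the fields, see Alessandrini and Nesi (2001), and this is the method of Cherkaev and Zhang. Cherkaev and Gibiansky (2026) survey the subject and treat isotropic composites in space under a positivity conjecture. Nonlinear composites are usually estimated by comparison with linear ones (Talbot and Willis, 1985; Ponte Casta\~neda, 1991), which does not in general give exact bounds.

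We use a one-parameter family of translations, called a chain. The member with parameter $b$ has to lie below the energy only at fields whose smaller eigenvalue is at least $b$. Chains with a single break are related to the functions of \v Sver\'ak and of Burkholder, whose quasiconvexity on Hessians was proved by \v Sver\'ak (1992) and Guerra (2026). We need arbitrary chains and nonsymmetric fields. We treat them by constructing, for each field, a test current whose potential solves a nonlocal elliptic equation.

\paragraph{Optimal structures}
Optimal three-material structures were found by Gibiansky and Sigmund (2000), Albin, Cherkaev and Nesi (2007), and Cherkaev (2009). Following the last two papers, we read the optimal fields from the bound and join them by horizontal and vertical segments in the plane of eigenvalues. In our setting the fields and their fractions are the Lagrange multipliers of the linear program, and one argument shows that they can always be joined. The rank of the laminates may grow without limit, as in the staircases of Conti, Faraco and Maggi (2005).

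\section{The problem}

\subsection{Equations and notations}

Points of the cell $\Omega=[0,1)^2$ are denoted by $z$. A \emph{field} is a periodic integrable $2\times2$ matrix $E=\nabla U$, $U=(u_a,u_b)$, with mean $E_0=\diag(x_0,y_0)$. The eigenvalues of a symmetric matrix $S$ are denoted by $S_-\le S_+$.

Fix $\nu\in(-1,1)$ and put
\[
|E|_\nu^2=\Tr(EE^T)+2\nu\det E,\qquad \rho(x,y)=\sqrt{x^2+y^2+2\nu xy}.
\]
Conductivity corresponds to $\nu=0$. The other values serve for elasticity. Let $x(z)\ge y(z)$ be the eigenvalues of the symmetric part of $E(z)$. Then
\begin{equation}\label{sym}
|E|_\nu^2=\rho(x,y)^2+\tfrac12(1+\nu)(E_{12}-E_{21})^2\ge\rho(x,y)^2 .
\end{equation}

\paragraph{Energy}
Material $i=1,\dots,N$ has the energy density $w_i(|E|_\nu)$, where $w_i:[0,\infty)\to[0,\infty)$ is nondecreasing and $w_i(r)/r\to\infty$ as $r\to\infty$. If $N\ge2$, the last material may instead be \emph{ideal}: $w_N(0)=0$ and $w_N(r)=\infty$ for $r>0$. For $\nu=0$ and smooth $w_i$, the Euler equation is $\nabla\cdot(k\nabla U)=0$ with the conductivity $k=w_i'(|E|_0)/|E|_0$.

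\subsection{Bounds}

Given fractions $m_i>0$ with sum one, we seek
\begin{equation}\label{B}
B=\inf\ \sum_{i=1}^N\int_{\Omega_i}w_i(|E|_\nu)\,dz ,
\end{equation}
where the infimum is over all fields and all measurable partitions of $\Omega$ with $|\Omega_i|=m_i$. Changing the sign of one potential only replaces $\nu$ by $-\nu$, and the axes may be interchanged. We therefore assume $x_0\ge y_0\ge0$. The case $y_0=0$ of a single loading is settled by Jensen's inequality and simple laminates.

For linear conductors, $w_i=k_ir^2/2$ and $2B=\inf\Tr(K_*E_0^2)$ over the effective tensors $K_*$. Thus $B$ gives the supporting lines of the lower boundary of the G-closure. The problem of Cherkaev and Zhang is the case $N=3$ with $w_3$ ideal.

\section{Methods for bounds and optimal structures}

\subsection{Chains of translations}

A \emph{chain} is a function $L(x,b)=P(b)x+H(b)$, $0\le b\le y_0$, where $P$ and $H$ are continuous, piecewise $C^1$, and satisfy
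\begin{equation}\label{chain}
P(0)\ge0,\qquad t:=-P'\ge0,\qquad \beta:=P+bt-H'\ge0 .
\end{equation}
Its tangents are the bilinear functions
\[
\ell_b(x,y)=L(x,b)+(y-b)\,\partial_bL(x,b);
\]
at a break, both one-sided tangents are included. The coefficient of $xy$ in $\ell_b$ is $-t(b)$, so $t(b)$ plays the role of the translation parameter. Since
\begin{equation}\label{anti}
(\partial_x-\partial_y)\ell_b=\beta(b)+t(b)(x-y),
\end{equation}
both $\ell_b$ and $L$ are nondecreasing in the direction $(1,-1)$ on the half-plane $x\ge y$. Hence
\begin{equation}\label{slide}
\ell_b(x,y)\le L(x+y-b,b)\le L(x+y-c,c)\qquad(c\le b\le y\le x).
\end{equation}
A chain assigns to material $i$ the cost
\[
\gamma_i(L)=\sup\{\ell_b(x,y)-w_i(\rho(x,y)):\ 0\le b\le y_0,\ b\le y\le x\}.
\]
It is finite by \eqref{slide} with $c=0$.

\subsection{Orthogonal laminates}\label{s:lam}

We identify $\diag(x,y)$ with the point $(x,y)$. An \emph{orthogonal laminate} is a probability measure obtained from the unit mass at $(x_0,y_0)$ by finitely many splittings. A splitting replaces an atom, or a part of it, by two atoms with the same barycenter on a horizontal or vertical line. Divide the final atoms among the materials, with total masses $m_i$. Let $B_{\rm lam}(m)$ be the infimum of the resulting energies.

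A mixture of laminates with the same mean is a laminate, so $B_{\rm lam}$ is convex in $m$. It is finite when all $m_i>0$, because two splittings can place any mass less than one at the origin. It is therefore continuous at such $m$.

Laminates are realized by the usual construction. Take $U=\nabla\phi$ with $\phi$ quadratic. Add to $\phi$ a term $\varepsilon^2\chi(z)g(z_k/\varepsilon)$, where $\chi$ is a cutoff and $g$ is periodic with two-valued $g''$, and repeat inside the layers. The resulting fields are uniformly bounded Hessians. They take the prescribed values on sets whose areas tend to the prescribed masses. The fractions are made exact by reassigning a small set; with an ideal material one starts from a slightly larger $m_N$. Thus
\begin{equation}\label{upper}
B\le B_{\rm lam}.
\end{equation}

For a locally bounded Borel function $f:[0,\infty)\to\mathbb R$ that is bounded below, let $F_f(x,y)$ be the infimum of the mean of $f(\rho)$ over laminates with barycenter $(x,y)$. This is the largest separately convex function below $f(\rho)$. It is locally Lipschitz (Dacorogna, 2008, Ch.~2), and
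\begin{equation}\label{symF}
F_f(x,y)=F_f(y,x)=F_f(-x,-y).
\end{equation}

\section{Results}

\paragraph{Bound for the energy}

\begin{theorem}\label{t1}
For any materials $w_1,\dots,w_N$ as above, any fractions $m_i>0$ and any $x_0\ge y_0>0$,
\begin{equation}\label{main}
B=B_{\rm lam}=\sup_{\text{\rm chains }L}\Big[L(x_0,y_0)-\sum_{i=1}^Nm_i\,\gamma_i(L)\Big].
\end{equation}
Chains that are piecewise affine in $b$ on uniform grids suffice.
\end{theorem}

With the costs as additional unknowns, \eqref{main} is a linear program for two functions of one variable. If $L$ is affine in $b$, there is only one tangent, and we get a translation bound restricted to $x\ge y\ge0$. This is the type of bound used by Nesi and by Cherkaev and Zhang. Letting the tangent vary removes the whole gap, in particular in their regions D2 and E.

\paragraph{Quasiconvex envelopes}

\begin{theorem}\label{t2}
Let $f:[0,\infty)\to\mathbb R$ be Borel, locally bounded and bounded below. The quasiconvex and rank-one convex envelopes of $f(|E|_\nu)$ on $\mathbb R^{2\times2}$ coincide. Their value at $R_1\diag(x_0,y_0)R_2$, with $R_1,R_2\in SO(2)$, is $F_f(x_0,y_0)$.
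\end{theorem}

The envelope computed by Kohn and Strang is the case $\nu=0$, $f(0)=0$, $f(r)=1+r^2$ for $r>0$.

\paragraph{Elastic materials}
If $\sigma$ is a periodic, symmetric, divergence-free stress, then $\cof\sigma$ is a Hessian with the same norm $|\cdot|_\nu$. The structures of Section~\ref{s:lam} are Hessians as well. Theorem~\ref{t1} therefore also gives the least stress energy $\sum_i\int_{\Omega_i}w_i(|\sigma|_\nu)$, for mean principal stresses of any signs. This covers any number of linear materials with the common Poisson ratio $-\nu$, with or without void. For $\nu=-1/2$ it covers nonlinear von Mises materials in plane stress. Cherkaev and Dzier\.zanowski (2013) studied two linear materials and void.

\paragraph{A power-law material and an ideal conductor}
Let $\nu=0$, let $w_1=r^p/p$ with $p\ge2$, and let $w_2$ be ideal. Put
\[
V(\kappa)=\exp\int_0^\kappa\frac{2(p-1+u^2)\,du}{(1-u)(1+u^2)(p-1+u)} .
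\]
The equation $m_2V(\kappa)=(1-\kappa x_0/y_0)/(1-\kappa)$ has exactly one root in $(0,y_0/x_0)$. With $X_*=y_0/\kappa$, we show in Section~\ref{s:power} that
\begin{equation}\label{power}
B=\frac1p\,(X_*^2+y_0^2)^{p/2-1}\big[X_*(x_0+y_0)-y_0(x_0-y_0)\big].
\end{equation}
For $p=2$ this is the classical translation bound.

\begin{remark}
In general, \eqref{main} is a variational formula and not a closed expression. Its attainability uses the fact that all the energies depend on the same norm. We make no claim about anisotropic constituents, general isotropic energies, or three dimensions.
\end{remark}

\section{Derivation of the bounds}

\begin{proposition}\label{pA}
Let $L$ be a chain, $x_0\ge y_0>0$, and let $f$ be nondecreasing. Suppose that $\ell_b(x,y)\le f(\rho(x,y))$ whenever $0\le b\le y_0$ and $b\le y\le x$. Then every field satisfies $\int_\Omega f(|E|_\nu)\ge L(x_0,y_0)$.
\end{proposition}

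The proof pairs $E$ with a current $\cof D^2\Psi$. We call $\Psi$ a \emph{potential with mean $A$} if $A$ is symmetric and $\Psi-\frac12z\cdot Az$ is periodic and $C^{1,1}$. We write $S=D^2\Psi$.

Let $\pi(z)$ be the largest $\tau$ such that some paraboloid with Hessian $\tau I$ lies below $\Psi$ on the whole plane and touches it at $z$. The function $\pi$ is bounded and upper semicontinuous. It satisfies $\pi\le A_-$ everywhere and $\pi\le S_-$ a.e.

\subsection{Convex envelopes of a potential}

\begin{lemma}\label{l1}
For $\tau<A_-$, put $N_\tau=\{z\in\Omega:\pi(z)<\tau\}$ and $Z(\tau)=\int_{N_\tau}(S_--\tau)$. Then
\[
\int_{N_\tau}\det(S-\tau I)=0,\qquad Z\text{ is nonincreasing},\qquad Z(\tau)\ge\int_\Omega S_--A_- .
\]
\end{lemma}

\begin{proof}
Let $\Psi_\tau$ be the largest function below $\Psi$ for which $\Psi_\tau-\tau|z|^2/2$ is convex. It equals $\Psi$ exactly where $\pi\ge\tau$. We shall prove two facts:

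(i) $\Psi_\tau$ is a potential with mean $A$. Almost everywhere, $D^2\Psi_\tau=S$ outside $N_\tau$ and $(D^2\Psi_\tau)_-=\tau$ in $N_\tau$.

(ii) $Z(\tau)\le0$.

They imply the lemma. The first assertion follows from (i), since the determinant is a null Lagrangian. Also $Z(\tau)=\int_\Omega S_--\int_\Omega(D^2\Psi_\tau)_-$, so the third follows from the concavity of the smaller eigenvalue. For the second, apply (ii) to $\Psi_\tau$ at a level $\tau'>\tau$ and use $(\Psi_\tau)_{\tau'}=\Psi_{\tau'}$.

Subtracting $\tau|z|^2/2$, we may assume that $\tau=0$ and $A>0$. Write $\hat\Psi$ for the convex envelope and $\Gamma=\{\hat\Psi=\Psi\}$.

\emph{Proof of (i).} An integer shift adds the same affine function to $\Psi$ and to $\hat\Psi$, which gives periodicity. Each $z$ is a convex combination $\sum\theta_iz_i$ of points of $\Gamma$ with $\hat\Psi(z)=\sum\theta_i\Psi(z_i)$. Shifting all the $z_i$ by $\pm v$ gives
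\[
\hat\Psi(z+v)+\hat\Psi(z-v)-2\hat\Psi(z)\le C|v|^2 ,
\]
so $\hat\Psi\in C^{1,1}$. The two Hessians agree a.e.\ on $\Gamma$. A point outside $\Gamma$ lies inside a segment on which $\hat\Psi$ is affine, so $(D^2\hat\Psi)_-=0$ a.e.\ outside $\Gamma$.

\emph{Proof of (ii).} Consider a triangle with vertices $v_i$, angles $\alpha_i$ and incenter $o$. Let $e(z)$ be a unit vector parallel to the side nearest to $z$. For $g\in C^{1,1}$,
\begin{equation}\label{tri}
\int_{\rm triangle}e\cdot D^2g\,e\;dz=\sum_{i=1}^3\sin\alpha_i\,\big(g(v_i)-g(o)\big).
\end{equation}
To see this, apply the divergence theorem in the three triangles where $e$ is constant. The outer sides contribute nothing. The two contributions on the bisector from $o$ to $v_i$ add up to $2\sin(\alpha_i/2)\cos(\alpha_i/2)$ times the derivative of $g$ along it.

Choose increasing periodic sets $\Gamma_k\subset\Gamma$, finite in each cell, whose union is dense in $\Gamma$. Let $\Psi^k$ be the largest convex function that does not exceed $\Psi$ on $\Gamma_k$. It is affine on the triangles of a periodic triangulation with vertices in $\Gamma_k$, and $\Psi^k\downarrow\hat\Psi$. Let $e_k$ be the vector field $e$ of this triangulation.

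The function $g=\Psi-\hat\Psi$ is nonnegative and vanishes at all vertices, and its Hessian vanishes a.e.\ on $\Gamma$. Summing \eqref{tri} over a period gives
\begin{equation}\label{tri2}
\int_{N_0}S_-\le\int_{N_0}e_k\cdot Se_k\le\int_{N_0}e_k\cdot D^2\hat\Psi\,e_k .
\end{equation}
It remains to show that the last integrand, which is bounded, tends to zero a.e.

Let $z\in N_0$, and let $a$ be the tangent plane of $\hat\Psi$ at $z$. The face $\{\hat\Psi=a\}$ has dimension one or two. There are only countably many two-dimensional faces, and $D^2\hat\Psi=0$ a.e.\ on them. So suppose that the face is a segment with direction $e$. Then $D^2\hat\Psi(z)e=0$ if the Hessian exists.

The affine piece of $\Psi^k$ on the triangle containing $z$ converges to $a$. At the vertices this piece equals $\Psi$. Hence the vertices stay bounded and accumulate only on the segment. The distance from $z$ to the nearest side therefore tends to zero. The ends of that side belong to the closed set $\Gamma$, so they stay away from $z$ and the length of the side is bounded below. Consequently its direction tends to $\pm e$. The right side of \eqref{tri2} thus tends to zero.
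\end{proof}

\subsection{The test current}

\begin{lemma}\label{l2}
Let $s(\tau,z)$ be bounded, uniformly continuous, periodic in $z$ and nonincreasing in $\tau$. Let $\tau_*<\bar\tau$. For every $\eta>0$ there are a number $\theta$ and a potential with mean $A=\diag(\theta,\min(\theta,\bar\tau))$ such that, almost everywhere,
\[
S_+\ge s(\pi(z),z)-\eta,\qquad\text{and}\qquad S_+\le s(\pi(z),z)+\eta\ \text{ if }S_->\tau_* .
\]
Moreover, $|S|$ is bounded independently of $\eta$.
\end{lemma}

\begin{proof}
We use Perron's method (Crandall, Ishii and Lions, 1992) with a small discount $\lambda\in(0,1)$, as is customary for cell problems. Choose $\theta_0<\inf s$ and $\theta_1>\max(\sup s,\bar\tau)$, and put $K=\theta_1-\tau_*>0$. Let $\theta\in[\theta_0,\theta_1]$.

For a bounded function $u$ on $\mathbb R^2$ with $u+K|z|^2/2$ convex, put $\Psi=\frac12z\cdot Az+u$ and define $\pi$ as before. Call $u$ a \emph{subsolution} if
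\begin{equation}\label{sub}
(D^2\varphi(z))_+\ge s(\pi(z),z)+\lambda u(z)
\end{equation}
whenever a smooth $\varphi$ touches $\Psi$ locally from above at $z$.

\emph{The largest subsolution.} The constant $(\theta-\sup s)/\lambda$ is a subsolution. Testing at a maximum of $u-\delta|z|^2$ and letting $\delta\to0$ shows that every subsolution satisfies $\lambda u\le\theta-\inf s$.

If $\Psi$ is increased, then $\pi$ does not decrease at the points where $\Psi$ is unchanged, so \eqref{sub} persists there. In particular, the maximum of two subsolutions is a subsolution. So is a bounded locally uniform limit of subsolutions. Indeed, if $z_k\to z$, passing to the limit in the touching paraboloids gives $\limsup\pi_k(z_k)\le\pi(z)$, and $s$ is nonincreasing in $\tau$.

The supremum $u=u_\theta$ of all subsolutions is the locally uniform limit of an increasing sequence of them. It is thus the largest subsolution, and it is periodic by uniqueness.

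\emph{Regularity.} The following comparison on a strip is adapted from Caffarelli and Cabr\'e (1995, Ch.~3). Take any point as the origin. Let $v$ be $u+K|z|^2/2$ minus a supporting affine function there, so that $v\ge0=v(0)$.

Suppose that $\max_{|z|\le r}v=v(re)>Mr^2$, where $|e|=1$ and $r\le1/2$. A subgradient at $re$ is a nonnegative multiple of $e$, so $v>Mr^2$ on the line $z\cdot e=r$. In the strip $|z\cdot e|\le r$, consider
\[
g=\tfrac14M(z\cdot e+r)^2-\tfrac18Mr^2 .
\]
It is smaller than $v$ on the boundary of the strip and near infinity, and $g(0)>0$. Replacing $v$ by $\max(v,g)$ in the strip preserves convexity and raises $\lambda u$ by at most $M/4$. Where $g>v$, the new $S_+$ is at least $A_--K+M/2$. For a large $M$, independent of $\lambda$ and $\theta$, this gives a larger subsolution, which is impossible.

Hence $0\le v\le M|z|^2$ for $|z|\le1/2$. As the origin was arbitrary, $u\in C^{1,1}$, with a Hessian bounded independently of $\lambda$ and $\theta$.

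\emph{The equation.} At a point of twice differentiability, \eqref{sub} holds with $S$ in place of $D^2\varphi$. We claim that it is an equality if $S_->\tau_*$. Suppose not. Take this point as the origin and subtract the tangent plane from $\Psi$. Since $S\ge\pi(0)I$ and $S-A>-KI$, we can choose $\tau<\pi(0)$ and $S'=S-\delta I$, $\delta>0$, with
\[
S'\ge\tau I,\qquad S'-A\ge-KI,\qquad S'_+>s(\tau,0)+\lambda u(0).
\]
Fix a disc centered at the origin in which $\Psi\ge\frac12z\cdot S'z+\delta|z|^2/4$. In this disc replace $\Psi$ by its maximum with $g=\frac12z\cdot S'z+\varepsilon$.

The modified set shrinks to the origin as $\varepsilon\to0$. At a point of this set, the tangent paraboloid of $g$ with Hessian $\tau I$ lies below $g$. For small $\varepsilon$ it also lies below $\pi(0)|z|^2/2\le\Psi$ outside the disc. The new $\pi$ is therefore at least $\tau$ on the modified set. We again obtain a larger subsolution, and the claim follows.

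\emph{Choice of $\theta$.} For a fixed $u$, changing $\theta$ by $\delta$ changes $\pi$ and the left side of \eqref{sub} by at most $|\delta|$. A subsolution thus remains one after a small constant is subtracted. It follows that $u_\theta$ depends continuously on $\theta$. Since $u_{\theta_0}<0<u_{\theta_1}$, some $\theta$ gives $u_\theta(0)=0$. Periodicity and the Hessian bound then give $|\lambda u_\theta|\le C\lambda$. Take $\lambda$ small.
\end{proof}

\subsection{Proof of Proposition \ref{pA}}

\paragraph{Reductions}
Extend $L$ by $L(x,b)=L(x+\nu b,0)$ for $b<0$, and by its last tangent for $b>y_0$. For $b<0$ we have $t=0$, $\beta=(1-\nu)P(0)\ge0$, and
\[
\ell_b(x,y)=L(x+\nu y,0)\le L(\rho(x,y),0)\le f(\rho(x,y)).
\]
Put $\Phi(x,y)=\sup_{b\le y}\ell_b(x,y)$. This function is continuous, because a tangent enters the supremum at $y=b$ with the value $L(x,y)$. On the half-plane $x\ge y$ it does not exceed $f(\rho)$. It has linear growth there, by \eqref{slide} and because $\Phi\ge L(x+\nu y,0)$. By \eqref{sym} and mollification, it suffices to prove for smooth fields that
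\begin{equation}\label{goal}
\int_\Omega\Phi(x(z),y(z))\,dz\ge L(x_0,y_0).
\end{equation}

Let $\chi$ be a smooth probability density supported in $[0,\delta]$. Replace $L$ by $\int L(x,b-c)\chi(c)\,dc-\delta bx$. The new $t$ is at least $\delta$. The new $\beta$ equals $\int[\beta(b-c)+c\,t(b-c)]\chi(c)\,dc\ge0$. The new $\Phi$ is at most $\int\Phi(x,y-c)\chi(c)\,dc-\delta xy$. Since $\delta$ is arbitrary, we may assume in \eqref{goal} that $L$ is smooth and $t>0$. The function $L$ is still affine in $b$ for $b\le0$ and for large $b$. In particular, $P$ is a decreasing bijection of $\mathbb R$.

\paragraph{A pointwise inequality}
Put $Q(b,x)=\max_{c\le b}\partial_cL(x,c)$. We claim that for all $x$, $y$ and $b\le b'$,
\begin{equation}\label{point}
\ell_b(x,b')+Q(b,x)(y-b')\le\Phi(x,y).
\end{equation}
The left side is nonincreasing in $b'$, so we may take $b'=b$. By the definition of $Q=Q(b,x)$,
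\[
L(x,b)+Q\,(y-b)\le L(x,c)+Q\,(y-c)\qquad\text{for every }c\le b .
\]
If $y\le b$, take $c=y$. If $y>b$, take a point $c$ where the maximum defining $Q$ is attained. In both cases the right side is $\ell_c(x,y)$ with $c\le y$. This proves \eqref{point}.

\paragraph{Choice of the current}
Let $b_*=\min(0,\min_z y(z))$. Apply Lemma~\ref{l2} with
\[
s(-P(b),z)=-Q(b,x(z)),\qquad\bar\tau=-P(y_0),\qquad\tau_*=-P(b_*).
\]
Define the functions $b(z)$, $b'(z)$ and the number $\bar b$ by
\[
P(b)=-\pi(z),\qquad b'=b+\frac{S_-+P(b)}{t(b)},\qquad P(\bar b)=-A_- .
\]
Then $b\le b'$ and $b\le\bar b\le y_0$. Both $b$ and $b'$ are bounded independently of $\eta$.

Where $S_->\tau_*$ we have $|Q+S_+|\le\eta$. Where $S_-\le\tau_*$ we have $Q+S_+\ge-\eta$ and $b'\le b_*\le y$, because $P$ is affine below $b_*$. In both cases $Q$ can be replaced by $-S_+$ in \eqref{point} at the price of $C\eta$. Substituting $b'$ and $H'=P+bt-\beta$ gives
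\begin{equation}\label{point2}
\Phi(x,y)\ge-S_-x-S_+y+G(b(z),S)-C\eta .
\end{equation}
Here, with $P,H,t,\beta$ evaluated at $c$,
\[
G(c,S)=H+cP+c\Tr S+\frac1t\det(S+PI)-\frac\beta t\,(S_-+P).
\]

\paragraph{Averaging}
The matrix $\cof S$ is symmetric and divergence-free, and its eigenvalues are $S_\pm$. Hence
\begin{equation}\label{pair}
\int_\Omega(S_-x+S_+y)\le\int_\Omega\cof S:E=A_-x_0+A_+y_0 .
\end{equation}
Differentiating $G$ and using the definition of $\beta$, we find
\[
\partial_cG=(1/t)'\det(S+PI)-(\beta/t)'(S_-+P).
\]
The set $\{b(z)<c\}$ is $N_{-P(c)}$, and it is empty for very negative $c$. Lemma~\ref{l1} gives
\[
\int_\Omega\big[G(b(z),S)-G(\bar b,S)\big]
=\int_{-\infty}^{\bar b}(\beta/t)'\,Z(-P(c))\,dc
\ \ge\ \frac{\beta(\bar b)}{t(\bar b)}\Big(\int_\Omega S_--A_-\Big).
\]
In the last step we integrated by parts and used $\beta\ge0$, the monotonicity of $Z$, and its lower bound. Since $\int_\Omega\det(S-A_-I)=0$,
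\[
\int_\Omega G(\bar b,S)=H(\bar b)+\bar bA_+-\frac{\beta(\bar b)}{t(\bar b)}\Big(\int_\Omega S_--A_-\Big).
\]
Combining these two relations with \eqref{point2} and \eqref{pair}, we obtain
\[
\int_\Omega\Phi\ge L(x_0,\bar b)-A_+(y_0-\bar b)-C\eta .
\]
If $\bar b=y_0$, the right side is $L(x_0,y_0)-C\eta$. Otherwise $A_+=A_-=-P(\bar b)$, and the right side is $L(x_0+y_0-\bar b,\bar b)-C\eta$, which is no smaller by \eqref{slide}. Letting $\eta\to0$ proves \eqref{goal}. \qed

\section{Optimal structures}

\begin{proposition}\label{pB}
Let $f$ be continuous, strictly increasing and superlinear, and put $W=f(\rho)$. Let $F\le W$ be finite and separately convex, with the symmetries \eqref{symF}. For $x_0\ge y_0>0$ and $\eta>0$ there is a chain, piecewise affine in $b$ on a uniform grid, such that
\[
\ell_b\le W+\eta\ \text{ on }\{b\le y\le x\}\ \text{ for all }b\in[0,y_0],\qquad L(x_0,y_0)\ge F(x_0,y_0)-\eta .
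\]
\end{proposition}

The proof takes the next three subsections. Until its last step we assume $x_0>y_0$.

\subsection{The optimal chain and its fields}

Put $h=y_0/n$ and $b_j=jh$ for $j\ge0$. Consider chains that are affine in $b$ on each $[b_{j-1},b_j]$, $1\le j\le n$. Such a chain is determined by the affine functions $L_j=L(\cdot,b_j)$, whose slopes we call $P_j$. On the $j$th interval its tangent $\ell^j$ and its constants $t_j,\beta_j$ are given by
\begin{equation}\label{disc}
\begin{gathered}
h\,\ell^j(x,y)=(y-b_{j-1})L_j(x)-(y-b_j)L_{j-1}(x),\\
h\,t_j=P_{j-1}-P_j,\qquad h\beta_j=L_{j-1}(b_j)-L_j(b_{j-1}).
\end{gathered}
\end{equation}
Put $\ell^0=L_0$ and $D_0=\{(x,0):x\ge0\}$. For $j\ge1$ put $D_j=\{(x,b_i):i\ge j,\ x\ge b_i\}$. We maximize $L_n(x_0)$ over these chains subject to
\begin{equation}\label{LP}
\ell^j\le W\ \text{ on }D_j,\qquad j=0,\dots,n .
\end{equation}

The constant chain $f(0)$ is feasible, so we may assume $L_n(x_0)\ge f(0)$. By \eqref{slide}, $L_j(x_0+y_0-b_j)\ge f(0)$, while $L_j\le W(\cdot,b_j)$ on both sides of this point. The $L_j$ are therefore bounded, and a maximizer exists.

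The constraints at $(0,0)$ and $(x_0+y_0+1,0)$ alone give, with \eqref{slide},
\begin{equation}\label{apriori}
\begin{gathered}
P_0\le P_*:=f(x_0+y_0+1)-f(0),\\
\ell^j(x,y)\le f(0)+P_*(x+y)\quad\text{for }b_{j-1}\le y\le x .
\end{gathered}
\end{equation}
Choose $R>x_0+y_0+1$, independent of $n$, so that $f(0)+P_*(x+y)<W$ when $\rho\ge R$. The constraints with $\rho>R$ can then be omitted. The remaining ones, and \eqref{chain}, hold strictly for $L=x-bx-C$ with $C$ large.

The Karush--Kuhn--Tucker theorem now provides multipliers. These are measures $\mu_j\ge0$ on the compact contact sets $\{\ell^j=W\}\cap D_j$, and numbers $\zeta_j,\xi_j,\xi\ge0$ with $\zeta_j\beta_j=\xi_jt_j=\xi P_0=0$. They satisfy
\begin{equation}\label{KKT}
\tilde L_n(x_0)=\sum_{j=0}^n\int\tilde\ell^j\,d\mu_j-h\sum_{j=1}^n(\zeta_j\tilde\beta_j+\xi_j\tilde t_j)-\xi\tilde P_0
\end{equation}
for all affine functions $\tilde L_0,\dots,\tilde L_n$, where the other quantities with tildes are defined by \eqref{disc}. In particular, the $\mu_j$ have total mass one, and
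\begin{equation}\label{value}
L_n(x_0)=\sum_{j=0}^n\int W\,d\mu_j .
\end{equation}

Inserting the strictly feasible chain in \eqref{KKT} bounds $\zeta_j$, $\xi_j$ and $\xi$. The set of multipliers is thus weakly compact. We select one that minimizes
\[
\mathcal J=\sum_{1\le i<j\le n}\Big(\int(y-b_i)e^{-x}\,d\mu_j+h\zeta_je^{-b_i}\Big).
\]
Only finitely many moments of the $\mu_j$ are involved. By Carath\'eodory's theorem we may take them finitely supported. Their atoms are the fields from which the laminate is built.

For $1\le j\le n$, define two measures on the $x$-axis by
\[
\begin{aligned}
\int g\,d\sigma_j^-&=\int g(x)\,\frac{y-b_j}h\,d\mu_j+\zeta_j\,g(b_j),\\
\int g\,d\sigma_j^+&=\int g(x)\,\frac{y-b_{j-1}}h\,d\mu_j+\zeta_j\,g(b_{j-1}).
\end{aligned}
\]
Put also $\sigma_0^+=\mu_0$, $\sigma_{n+1}^-=\delta_{x_0}$, $\xi_0=-\xi$ and $\xi_{n+1}=0$. Step $j$ of the construction will take $\sigma_j^-$ on the line $y=b_{j-1}$ and produce $\sigma_j^+$ on the line $y=b_j$. By \eqref{disc}, identity \eqref{KKT} says that for every affine function $a$,
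\begin{equation}\label{bal}
\int a\,d\sigma_{j+1}^-+\xi_{j+1}a'=\int a\,d\sigma_j^++\xi_ja',\qquad j=0,\dots,n .
\end{equation}

\subsection{Position of the fields}

To pass from $\sigma_j^+$ to $\sigma_{j+1}^-$ by lamination, we need the first measure to lie outside the range of the second.

\begin{lemma}\label{l3}
Let $0\le j<n$ and $\sigma_{j+1}^-\ne0$. Let $x_1\le x_2$ be the extreme points of its support, with $x_2$ replaced by $+\infty$ if $\xi_{j+1}>0$. Let $(x,y)$ be an atom of $\mu_j$.

{\rm(a)} If $y>b_j$, then $x\notin(x_1,x_2)$.

{\rm(b)} If $y=b_j$, then $x\notin(x_1+2h,\,x_2-2h)$.
\end{lemma}

\begin{proof}
We may assume $x_1<x_2$. Each end $x_i$ comes from an atom $(x_i,y_i)$ of $\mu_{j+1}$ with $y_i\ge b_{j+2}$, with two possible exceptions. At the left end we may have $x_1=b_{j+1}$ and $\zeta_{j+1}>0$, so that $\beta_{j+1}=0$. At the right end we may have $x_2=\infty$, so that $t_{j+1}=0$.

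(a) Here $j\ge1$. There is an affine function $\Delta$ such that
\[
\ell^{j+1}-\ell^j=(y-b_j)\Delta(x),\qquad\beta_j-\beta_{j+1}=\Delta(b_j),\qquad t_j-t_{j+1}=\Delta'.
\]
In the left exceptional case replace $x_1$ by $b_j$. For affine $a$ write $a(\infty)=a'$. The constraints and the contact conditions give $\Delta(x)\le0$, $\Delta(x_1)\ge0$ and $\Delta(x_2)\ge0$.

Suppose that $x_1<x<x_2$. There are $\theta_1,\theta_2>0$ such that $a(x)=\theta_1a(x_1)+\theta_2a(x_2)$ for all affine $a$. Hence $\Delta\equiv0$, that is, $\ell^j=\ell^{j+1}$.

Move a small mass $\varepsilon/(y-b_j)$ at $(x,y)$ from $\mu_j$ to $\mu_{j+1}$. Move the masses $\varepsilon\theta_i/(y_i-b_j)$ at $(x_i,y_i)$ from $\mu_{j+1}$ to $\mu_j$. In the exceptional cases, move instead $\varepsilon\theta_1/h$ from $\zeta_{j+1}$ to $\zeta_j$, or $\varepsilon\theta_2/h$ from $\xi_{j+1}$ to $\xi_j$. The contact conditions are preserved. The right side of \eqref{KKT} changes by $\varepsilon[\tilde\Delta(x)-\theta_1\tilde\Delta(x_1)-\theta_2\tilde\Delta(x_2)]=0$. But $\mathcal J$ changes by
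\[
\varepsilon\,(e^{-x}-\theta_1e^{-x_1}-\theta_2e^{-x_2})<0 ,
\]
which contradicts its minimality.

(b) Write $b=b_j$ and $\ell=\ell^{j+1}=\alpha_1x+\alpha_2y-txy+\text{const}$, so that $\beta=\alpha_1-\alpha_2$. By \eqref{LP}, $\ell\le W$ on all the half-lines $\{y=b_i,\ x\ge b_i\}$ with $i\ge j$. Equality holds at $(x,b)$ and at the atoms of $\mu_{j+1}$.

In the sector $x>y\ge0$, move along an ellipse $\rho=\text{const}$. Then $W$ is constant, $|dx/dy|\le1$, and
\[
\frac{d\ell}{dy}=\frac{x-y}{x+\nu y}\,\omega,\qquad
\omega(x,y)=\alpha_2-\nu\alpha_1-t(x+y)-(1+\nu)\beta\,\frac y{x-y}.
\]

Suppose that $x_1+2h<x<x_2-2h$; in particular $x>b+3h$. Go up the ellipse from $(x,b)$ to the level $b+h$. The mean value theorem gives a point $(x',y')$ with
\[
|x'-x|\le h,\qquad b<y'<b+h,\qquad\omega(x',y')\le0 .
\]
In the same way, going down one level from an atom $(x_i,y_i)$ gives a point where $\omega\ge0$. Its abscissa $x_i'$ is within $h$ of $x_i$, and its ordinate exceeds $b+h$.

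If $(t,\beta)\ne(0,0)$, then $\omega$ is strictly decreasing in $y$, so $\omega(x_i',y')>0$. Also, at most one end is exceptional. The function $\omega(\cdot,y')$ is concave. It is nonincreasing if $\beta=0$ and nondecreasing if $t=0$. In each case we get $\omega(x',y')>0$, a contradiction.

If $t=\beta=0$, then $\omega\equiv(1-\nu)\alpha_1$, so $\alpha_1\le0$. Then $W(\cdot,b)-\ell(\cdot,b)$ is nonnegative and strictly increasing on $[b,\infty)$. It cannot vanish at $x>b$.
\end{proof}

\subsection{Assembling the laminate}

Let $\Lambda$ be a Lipschitz constant of $F$ on an open square containing $\{\rho\le R\}$. It does not depend on $n$.

\paragraph{Vertical steps}
Convexity of $F$ in $y$, the inequality $F\le W$, and the symmetry $F(b_{j-1},b_j)=F(b_j,b_{j-1})$ give
\begin{equation}\label{vert}
\int F(\cdot,b_j)\,d\sigma_j^+\le\int F(\cdot,b_{j-1})\,d\sigma_j^-+\int W\,d\mu_j .
\end{equation}
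For $j=0$ the first term on the right is absent.

\paragraph{Horizontal steps}
Let $|\mu_j|$ denote the mass of $\mu_j$. We claim that for $0\le j\le n$,
\begin{equation}\label{hor}
\int F(\cdot,b_j)\,d\sigma_{j+1}^-+\Lambda\xi_{j+1}\le\int F(\cdot,b_j)\,d\sigma_j^++\Lambda\max(\xi_j,0)+4\Lambda h|\mu_j| .
\end{equation}
If $\sigma_{j+1}^-=0$, then \eqref{bal} gives $\sigma_j^+=0$ and $\xi_{j+1}=\xi_j$, and the claim is trivial.

Otherwise take $x_1,x_2$ from Lemma~\ref{l3}, with $x_1=x_2=x_0$ when $j=n$. Let $a$ be the affine function that agrees with $F(\cdot,b_j)$ at $x_1$ and $x_2$. If $x_1=x_2$, take the right tangent at $x_1$. If $x_2=\infty$, take the line of slope $\Lambda$ that agrees with $F(\cdot,b_j)$ at $x_1$.

Then $a\ge F(\cdot,b_j)$ on the support of $\sigma_{j+1}^-$. Also $a'\le\Lambda$, with equality if $\xi_{j+1}>0$. Within the square, $a\le F(\cdot,b_j)$ outside $(x_1,x_2)$. This covers the atom of $\sigma_j^+$ at $b_{j-1}$ and, by Lemma~\ref{l3}(a), the atoms that come from $y>b_j$. The other atoms have total mass at most $|\mu_j|$, and $a\le F(\cdot,b_j)+4\Lambda h$ at them by Lemma~\ref{l3}(b). Finally, for $j=0$ we have $\xi_0a'\le0$, since $F(\cdot,0)$ is even and convex. Now \eqref{hor} follows from \eqref{bal}.

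\paragraph{End of the proof of Proposition \ref{pB}}
Add \eqref{vert} and \eqref{hor} over $j$ and use \eqref{value}. The sums telescope to
\[
F(x_0,y_0)\le L(x_0,y_0)+4\Lambda h .
\]
Next let $b_{j-1}\le b_i\le y<b_{i+1}$ and $y\le x$. By \eqref{anti} and \eqref{LP},
\[
\ell^j(x,y)\le\ell^j(x+y-b_i,b_i)\le W(x+y-b_i,b_i).
\]
For small $h$ this is at most $W(x,y)+\eta$ on $\{\rho\le R\}$. Outside that set, \eqref{apriori} applies. This proves the proposition for $x_0>y_0$.

If $x_0=y_0$, use the chain built for $x_0+\delta$ with $\delta$ small. Its slope $P_n\le P_*$ is bounded above uniformly in $\delta\le1$ and in $n$, and $F$ is continuous. \qed

\subsection{Proofs of the theorems}

Given $f$ as in Theorem~\ref{t2}, put $f_*(r)=\max_{\rho\le r}F_f$. This function is continuous and nondecreasing, and $F_f\le f_*(\rho)$. Also $f_*\le f$, because a point with $\rho\le r$ splits horizontally into points with $\rho=r$.

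\begin{proof}[Proof of Theorem \ref{t2}]
Both envelopes inherit the invariance of $|E|_\nu$ under rotations. So we consider $E_0=\diag(x_0,y_0)$ and, as before, assume $x_0\ge y_0\ge0$. Let $E$ be a bounded field.

If $y_0>0$, apply Proposition~\ref{pB} to $f_*+\delta r^2$ and $F=F_f$. Then apply Proposition~\ref{pA} to $f_*+\delta r^2+\eta$. Letting $\eta,\delta\to0$ gives $\int_\Omega f_*(|E|_\nu)\ge F_f(x_0,y_0)$. The case $y_0=0$ follows by continuity, on adding $\delta I$ to $E$.

Since $f\ge f_*$, Dacorogna's formula (Dacorogna, 2008, Ch.~6) shows that the quasiconvex envelope at $E_0$ is at least $F_f(x_0,y_0)$. It is at most the rank-one convex envelope, which is at most $F_f(x_0,y_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For any chain, Proposition~\ref{pA} with $f=\min_i(w_i+\gamma_i(L))$ gives $B\ge L(x_0,y_0)-\sum m_i\gamma_i(L)$. In view of \eqref{upper}, it remains to show that the supremum in \eqref{main} is at least $B_{\rm lam}(m)$.

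Let $-\gamma$ be a subgradient of the convex function $B_{\rm lam}$ at $m$, and put $f=\min_i(w_i+\gamma_i)$. Then
\[
F_f(x_0,y_0)=\inf_{m'}\big[B_{\rm lam}(m')+\gamma\cdot m'\big]=B_{\rm lam}(m)+\gamma\cdot m .
\]
The function $f_*$ is superlinear, because $F_f$ is at least the convex envelope of $f(\rho)$. Apply Proposition~\ref{pB} to $f_*+\eta r/(1+r)$ and $F=F_f$. The resulting chain has $\gamma_i(L)\le\gamma_i+2\eta$, so
\[
L(x_0,y_0)-\sum_i m_i\gamma_i(L)\ge B_{\rm lam}(m)-3\eta .\qedhere
\]
\end{proof}

\subsection{The power-law composite}\label{s:power}

We now prove \eqref{power}. Let $X(b)$ solve
\[
(kX)'=-k,\qquad k=(X^2+b^2)^{p/2-1},\qquad X(y_0)=X_* .
\]
Explicitly, $X'=-(X^2+(p-2)Xb+b^2)/((p-1)X^2+b^2)$. This is negative and bounded, so the solution exists on $[0,y_0]$ and $X>b$. Put $v(b)=V(b/X(b))$ and $w(b)=(X^2+b^2)^{p/2}/p$. Substitution shows that $v'/v=2/(X-b)$ and $v(0)=1$.

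\paragraph{Structure}
Start from the ideal conductor. To a core with mean field $(b,b)$, add a layer of material 1 with the field $(X,b)$, reaching the mean $(b+h,b)$. Then add an orthogonal layer with the field $(b+h,X)$, reaching $(b+h,b+h)$. As $h\to0$, the volume of the core tends to $v(b)$. Its energy density tends to the solution of $(ve)'=v'w$, $e(0)=0$, which is $e=2kXb/p$.

At $b=y_0$, add one more layer, with the field $(X_*,y_0)$ and the fraction $(x_0-y_0)/(X_*-y_0)$. The mean field is now $E_0$. The fraction of the ideal conductor is $m_2$, by the choice of $\kappa$. The energy equals the right side of \eqref{power}.

\paragraph{Bound}
Take $L(x,b)=w+\gamma+kX(x-X)$, with the constant $\gamma$ chosen so that $L(0,0)=0$. This is a chain with $t=k$ and $\beta=0$. Its tangents are
\[
\ell_b=w+\gamma+\tfrac k2(x^2+y^2-X^2-b^2)-\tfrac k2(x+y-X-b)^2 .
\]
Since $r^p/p$ is convex in $r^2$, we get $\gamma_1(L)\le\gamma$. Also $\gamma_2(L)=0$.

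The function $g(b)=L(b,b)$ satisfies $(vg)'=v'(w+\gamma)$ and $g(0)=0$. Hence $g=e+\gamma(1-1/v)$. Moreover, $L(X_*,y_0)=w(y_0)+\gamma$. Interpolating in $x$ shows that $L(x_0,y_0)-\gamma m_1$ equals the energy of the structure. By Theorem~\ref{t1} this common value is $B$.

\section*{References}
\small
\begin{description}\itemsep0pt
\item Albin, N., Cherkaev, A., Nesi, V. (2007). Multiphase laminates of extremal effective conductivity in two dimensions. \emph{J. Mech. Phys. Solids} 55.
\item Alessandrini, G., Nesi, V. (2001). Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158.
\item Caffarelli, L., Cabr\'e, X. (1995). \emph{Fully Nonlinear Elliptic Equations}. AMS.
\item Cherkaev, A. (2009). Bounds for effective properties of multimaterial two-dimensional conducting composites. \emph{Mech. Mater.} 41.
\item Cherkaev, A., Dzier\.zanowski, G. (2013). Three-phase plane composites of minimal elastic stress energy: High-porosity structures. arXiv:1302.2729.
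\item Cherkaev, A., Gibiansky, L. (2026). Optimal isotropic three-material conducting composites with an ideal conductor, in the plane and in space. arXiv:2611.29235.
\item Cherkaev, A., Zhang, Y. (2011). Optimal anisotropic three-phase conducting composites: Plane problem. \emph{Int. J. Solids Struct.} 48; arXiv:1009.3060.
\item Conti, S., Faraco, D., Maggi, F. (2005). A new approach to counterexamples to $L^1$ estimates. \emph{Arch. Ration. Mech. Anal.} 175.
\item Crandall, M., Ishii, H., Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27.
\item Dacorogna, B. (2008). \emph{Direct Methods in the Calculus of Variations}, 2nd ed. Springer.
\item Gibiansky, L., Sigmund, O. (2000). Multiphase composites with extremal bulk modulus. \emph{J. Mech. Phys. Solids} 48.
\item Guerra, A. (2026). Quasiconvexity of the Burkholder function on symmetric matrices. arXiv:2608.23388.
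\item Hashin, Z., Shtrikman, S. (1962). A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.} 33.
\item Kohn, R., Strang, G. (1986). Optimal design and relaxation of variational problems, I--III. \emph{Comm. Pure Appl. Math.} 39.
\item Lurie, K., Cherkaev, A. (1984). Exact estimates of conductivity of composites formed by two isotropically conducting media taken in prescribed proportion. \emph{Proc. Roy. Soc. Edinburgh A} 99.
\item Milton, G., Kohn, R. (1988). Variational bounds on the effective moduli of anisotropic composites. \emph{J. Mech. Phys. Solids} 36.
\item Nesi, V. (1995). Bounds on the effective conductivity of two-dimensional composites made of $n\ge3$ isotropic phases in prescribed volume fraction. \emph{Proc. Roy. Soc. Edinburgh A} 125.
\item Ponte Casta\~neda, P. (1991). The effective mechanical properties of nonlinear isotropic composites. \emph{J. Mech. Phys. Solids} 39.
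\item \v Sver\'ak, V. (1992). New examples of quasiconvex functions. \emph{Arch. Ration. Mech. Anal.} 119.
\item Talbot, D., Willis, J. (1985). Variational principles for inhomogeneous non-linear media. \emph{IMA J. Appl. Math.} 35.
\item Tartar, L. (1985). Estimations fines des coefficients homog\'en\'eis\'es. In \emph{Ennio De Giorgi Colloquium}. Pitman.
\end{description}

\end{document}
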